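\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Diaconescu's theorem for higher topoi via diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raptis and Sch\"appi characterized the functors from a small $n$-category $\C$ to an $n$-topos, $1 \leq n \leq \infty$, whose extension to presheaves is left exact. We give a short proof of their theorem in full generality. The main point is that the diagonal of the comparison morphism for a finite limit of representable presheaves is built by colimits from comparison morphisms of the same kind. If all of these are effective epimorphisms, it follows by induction that all of them are $\infty$-connective. No hypercoverings are needed.
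\end{abstract}

\maketitle

\section{Introduction}

A functor $f$ from a small category $\C$ to a Grothendieck topos $\Y$ extends to a left adjoint on the category of presheaves. This left adjoint belongs to a geometric morphism when it preserves finite limits, and Diaconescu's theorem \cite{Di} recognizes this property from $f$ alone. In the form given by Mac Lane--Moerdijk \cite[VII.9.1]{MM}, the requirement is that every cone on the image of a finite diagram should factor, locally in $\Y$, through images of cones in $\C$. Such functors are called \emph{filtering} in \cite{MM} and \emph{covering-flat} in \cite{Sh}; see also \cite{Ka}.

\smallskip

For $\infty$-topoi, Lurie proved that left exactness of the extension can be tested on the terminal object and on pullbacks of representable presheaves (\cite[6.1.5.2]{HTT}, \cite[20.4.3.1]{SAG}). Raptis and Sch\"appi \cite{RS} then established Diaconescu's theorem for hypercomplete $\infty$-topoi, and deduced it for $n$-topoi.

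To state their result, write $\X_n$ for the full subcategory of $(n-1)$-truncated objects of an $\infty$-topos $\X$, with $\X_\infty = \X$. If $\C$ is a small $n$-category, the Yoneda embedding $j \colon \C \to \Pre(\C)$ takes values in $\Pre(\C)_n$. For a functor $f$ from $\C$ to an $n$-topos $\Y$, let $L(f)_n \colon \Pre(\C)_n \to \Y$ be its left Kan extension along this embedding. We omit the subscript when $n = \infty$. A \emph{finite diagram} is one indexed by a finite simplicial set.

\begin{theorem}[{\cite[Theorem 1.1]{RS}}] \label{main}
Let $1 \leq n \leq \infty$ and let $f \colon \C \to \Y$ be a functor from a small $n$-category to an $n$-topos. The following two conditions are equivalent:
\begin{enumerate}
\item[(1)] $L(f)_n$ is left exact;
\item[(2)] $L(f)_n$ preserves the limit of $jg$ for every finite diagram $g \colon K \to \C$.
\end{enumerate}
For $n = \infty$, they are also equivalent to:
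\begin{enumerate}
\item[(2)$'$] $L(f)$ preserves the terminal object and the pullback of every cospan of representable presheaves.
\end{enumerate}
If $n < \infty$, or if $n = \infty$ and $\Y$ is hypercomplete, they are also equivalent to:
\begin{enumerate}
\item[(3)] $f$ is covering-flat (Definition \ref{def:covering_flat}).
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof, which is contained in Theorems \ref{thm:descent} and \ref{thm:connective} for $n = \infty$ and in Theorem \ref{thm:n} for $n < \infty$.

\smallskip

The difficult implication is (3) $\Rightarrow$ (1) for $n = \infty$. The only earlier proof that we know is that of \cite[3.2--3.4]{RS}. It constructs a semi-simplicial hypercovering of each finite limit of representables and splits its matching objects into summands. It then transports this splitting to $\Y$ through an auxiliary presheaf $\infty$-topos, and invokes the effectivity of hypercoverings. We replace all of these steps by one observation about the comparison morphisms
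$$\gamma_g \colon L(f)(\lim jg) \longrightarrow \lim fg.$$
Condition (3) says that every $\gamma_g$ is an effective epimorphism. \emph{The diagonal of $\gamma_g$ is an iterated colimit of morphisms $\gamma_{g'}$, where $g'$ is obtained by attaching two cones to $g$.} So if all comparison morphisms are $k$-connective, then so are their diagonals, and hence they are all $(k+1)$-connective. Thus they are $\infty$-connective in any $\infty$-topos, and hypercompleteness is used only to conclude that they are invertible.

\medskip

This induction is the new part of the proof. It has two older relatives: the result of Carboni--Vitale that a left covering functor on a finitely complete category is left exact \cite[Proposition 20]{CV}, and the use of the diagonal to show that a sifted simplicial set is weakly contractible \cite[5.5.8.7]{HTT}. The remaining steps adapt known arguments, and we prove them in full. Lemma \ref{lem:representables} is a variant of a reduction in \cite[6.1.5.2]{HTT} and \cite[Claim 2.2]{RS}. The proof of Theorem \ref{thm:descent} by descent is not ours: it is used for left exact $f$ in \cite[6.2]{Ma}, and to our recollection it goes back to Anel--Lejay and to Rezk's lectures \cite{Re}. The first two conditions of Lemma \ref{lem:epi} are compared for ordinary sites in \cite[\S 4]{Sh}. The idea of reducing finite $n$ to $n = \infty$ is taken from \cite[\S 4]{RS}. Our proofs cite only general facts from \cite{HTT}, which are stated where they are needed.

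\section{Flat functors and descent} \label{sec:flat}

Fix a small $\infty$-category $\C$, an $\infty$-topos $\X$ and a functor $f \colon \C \to \X$. We abbreviate $L(f) \colon \Pre(\C) \to \X$ to $F$. This functor preserves small colimits, and we identify $Fj$ with $f$. Every presheaf $Z$ is the colimit of the representables $j(c)$ indexed by $\C_{/Z} = \C \times_{\Pre(\C)} \Pre(\C)_{/Z}$ (see \cite[5.1.5]{HTT}).

Colimits in an $\infty$-topos have the following two properties \cite[6.1.3.9, 6.1.3.10]{HTT}.
\begin{itemize}
\item \emph{Universality.} Pullback along any morphism preserves small colimits.
\item \emph{Descent.} Let $I$ be small and let $\alpha$ be a natural transformation between two colimit diagrams indexed by $I^{\triangleright}$. If the restriction of $\alpha$ to $I$ is cartesian (its naturality squares are pullbacks), then $\alpha$ is cartesian.
\end{itemize}

\begin{notation}
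Let $Z \in \Pre(\C)$ and let $u \colon FZ \to T$ be a morphism in $\X$. Applying $F$ and composing with $u$ defines a functor $\Pre(\C)_{/Z} \to \X_{/T}$. Its comparison morphisms for binary products are denoted by
$$\mu_u(A, B) \colon F(A \times_Z B) \longrightarrow FA \times_T FB, \qquad A, B \in \Pre(\C)_{/Z}.$$
For $u = \id_{FZ}$, this is an equivalence precisely when $F$ preserves the pullback $A \times_Z B$.
\end{notation}

\begin{lemma} \label{lem:representables}
Let $\W$ be a class of morphisms of $\X$ which is closed under equivalences and small colimits in $\Fun(\Delta^1, \X)$. If $\mu_u(A,B) \in \W$ whenever $A$ and $B$ are representable presheaves over $Z$, then $\mu_u(A,B) \in \W$ for all $A, B \in \Pre(\C)_{/Z}$.
\end{lemma}
\begin{proof}
Since $F$ preserves colimits and colimits are universal in $\Pre(\C)$ and in $\X$, the source and the target of $\mu_u(A,B)$ preserve colimits in each variable. So the same holds for $\mu_u$ as a functor to $\Fun(\Delta^1, \X)$. Now write first $A$, and then $B$, as a colimit of representables over $Z$.
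\end{proof}

\begin{theorem} \label{thm:descent}
For every $\infty$-topos $\X$ and every $f \colon \C \to \X$, conditions (1), (2) and (2)$'$ of Theorem \ref{main} are equivalent.
\end{theorem}
\begin{proof}
Clearly (1) $\Rightarrow$ (2) $\Rightarrow$ (2)$'$. Assume (2)$'$. A functor between $\infty$-categories with finite limits is left exact if it preserves the terminal object and pullbacks \cite[4.4.2.5]{HTT}, so only pullbacks need to be considered. We will apply Lemma \ref{lem:representables} twice, with $u$ an identity and $\W$ the class of equivalences. The first application shows that $F$ preserves all pullbacks over a representable presheaf.

Let $A \to Z$ be any morphism in $\Pre(\C)$. For each morphism $j(c') \to j(c)$ over $Z$, consider the pullback squares
$$
\xymatrix{
A \times_Z j(c') \ar[r] \ar[d] & A \times_Z j(c) \ar[r] \ar[d] & A \ar[d] \\
j(c') \ar[r] & j(c) \ar[r] & Z.
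}
$$
As $j(c) \to Z$ ranges over $\C_{/Z}$, the bottom row forms a colimit diagram, and by universality so does the top row. The functor $F$ preserves these colimits. It also preserves the left squares, which are pullbacks over representables. By descent in $\X$, it therefore preserves the right squares. In particular, $F$ preserves $A \times_Z B$ whenever $B$ is representable, and Lemma \ref{lem:representables} extends this to all $B$.
\end{proof}

As in \cite{RS}, we call $f$ \emph{flat} if it satisfies these conditions.

\section{Covering-flat functors and connectivity} \label{sec:covering_flat}

\subsection{Statement for $\infty$-topoi} We keep the notation of Section \ref{sec:flat}.

\begin{notation}
For a finite diagram $g \colon K \to \C$, put $Z(g) = \lim jg$ and $X(g) = \lim fg$, and let
$$\gamma_g \colon FZ(g) \longrightarrow X(g)$$
be the comparison morphism. A cone $a \in \C_{/g}$ and its vertex are denoted by the same letter. Since $j$ is fully faithful, we have $\C_{/Z(g)} \simeq \C_{/g}$. Hence $FZ(g) \simeq \colim_{a \in \C_{/g}} f(a)$, and $\gamma_g$ is induced by the morphisms $f(a) \to X(g)$ which classify the images of the cones $a$.
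\end{notation}

A morphism in an $n$-topos $\Y$ is an \emph{effective epimorphism} if its augmented \v{C}ech nerve is a colimit diagram in $\Y$. A set of morphisms $\{y_i \to y\}$ is a \emph{covering family} if $\bigsqcup_i y_i \to y$ is an effective epimorphism in $\Y$.

\begin{definition}[{\cite[Definition 3.1]{RS}}] \label{def:covering_flat}
A functor $f \colon \C \to \Y$ to an $n$-topos is \emph{covering-flat} if the following holds for every finite diagram $g$ in $\C$ and every cone on $fg$, with vertex $y$. There is a covering family $\{y_i \to y\}$ such that the restriction of the cone to each $y_i$ admits a morphism in $\Y_{/fg}$ to the image under $f$ of some cone on $g$.
\end{definition}

In view of the equivalence $\Y_{/fg} \simeq \Y_{/\lim fg}$, the cone is a morphism $y \to \lim fg$, and the requirement is that each composite $y_i \to \lim fg$ factors through some $f(a) \to \lim fg$.

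In the next lemma, $Z(g)$, $X(g)$ and $\gamma_g$ are always formed in the $\infty$-topoi $\Pre(\C)$ and $\X$. Note that $\X_n$ is closed in $\X$ under limits and, as $n \geq 1$, under subobjects.

\begin{lemma} \label{lem:epi}
Suppose that $f \colon \C \to \X$ takes values in $\X_n$, where $1 \leq n \leq \infty$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is covering-flat as a functor to $\X_n$;
\item[(b)] for every finite diagram $g$, there is no proper subobject of $X(g)$ through which all the morphisms $f(a) \to X(g)$, $a \in \C_{/g}$, factor;
\item[(c)] for every finite diagram $g$, the morphism $\gamma_g$ is an effective epimorphism in $\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The colimit in $\X$ of the \v{C}ech nerve of a morphism is the smallest subobject of the target through which the morphism factors \cite[6.2.3.4]{HTT}. For a morphism of $\X_n$ this subobject lies in $\X_n$, so it is also the colimit there. Moreover, a morphism out of a colimit factors through a subobject if and only if its restrictions to all the terms do. This proves (b) $\Leftrightarrow$ (c). It also shows that, in $\X_n$ as in $\X$, a family is covering if and only if its members do not all factor through one proper subobject.

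For (a) $\Rightarrow$ (b), apply the definition to the limit cone. We obtain a covering family of $X(g)$ each of whose members factors through some $f(a)$, and (b) follows. Conversely, (b) says that the morphisms $f(a) \to X(g)$ form a covering family in $\X$. For any $y \to X(g)$ in $\X_n$, the projections $y \times_{X(g)} f(a) \to y$ then form a covering family by universality. They lie in $\X_n$ and have the factorization property required in (a).
\end{proof}

We use the following properties of $k$-connective morphisms in an $\infty$-topos, for $0 \leq k < \infty$.
\begin{enumerate}
\item[(C1)] The $0$-connective morphisms are the effective epimorphisms. An effective epimorphism $x \to y$ is $(k+1)$-connective if and only if its diagonal $x \to x \times_y x$ is $k$-connective \cite[6.5.1.10, 6.5.1.18]{HTT}.
\item[(C2)] The $k$-connective morphisms are closed under small colimits in $\Fun(\Delta^1, \X)$, being the left class of a factorization system \cite[5.2.8.6, 5.2.8.16]{HTT}.
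\end{enumerate}
A morphism is \emph{$\infty$-connective} if it is $k$-connective for all $k$, and $\X$ is \emph{hypercomplete} if all such morphisms are equivalences.

\begin{theorem} \label{thm:connective}
Let $\X$ be any $\infty$-topos. A functor $f \colon \C \to \X$ is covering-flat if and only if $\gamma_g$ is $\infty$-connective for every finite diagram $g$ in $\C$. In particular, if $\X$ is hypercomplete, then $f$ is covering-flat if and only if it is flat.
\end{theorem}

\subsection{Attaching two cones} Let $g \colon K \to \C$ be a finite diagram. Two cones $a, b \in \C_{/g}$ define a map $\partial\Delta^1 \to \C_{/g}$, that is, an extension of $g$ to a finite diagram
$$g_{a,b} \colon \partial\Delta^1 \ast K \longrightarrow \C.$$

\begin{lemma} \label{lem:two_cones}
The morphism $\gamma_{g_{a,b}}$ is equivalent to
$$\mu_{\gamma_g}\bigl(j(a), j(b)\bigr) \colon F\bigl(j(a) \times_{Z(g)} j(b)\bigr) \longrightarrow f(a) \times_{X(g)} f(b).$$
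\end{lemma}
\begin{proof}
For a diagram $h$ in an $\infty$-category $\E$ and two cones $x, y$ on $h$, associativity of the join gives an isomorphism
$$\E_{/h_{x,y}} \cong (\E_{/h})_{/(x,y)},$$
which is natural with respect to functors of $\E$. Thus a limit of $h_{x,y}$ is the same as a product of $x$ and $y$ in $\E_{/h}$. By naturality, $\gamma_{g_{a,b}}$ underlies the comparison morphism for the product of $j(a)$ and $j(b)$ under the functor $\Pre(\C)_{/jg} \to \X_{/fg}$ induced by $F$. Under the equivalences $\Pre(\C)_{/jg} \simeq \Pre(\C)_{/Z(g)}$ and $\X_{/fg} \simeq \X_{/X(g)}$, this functor applies $F$ and composes with $\gamma_g$. So it is the functor which defines $\mu_{\gamma_g}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:connective}} The ``if'' direction follows from Lemma \ref{lem:epi}. Suppose that $f$ is covering-flat. We prove by induction on $k$ that $\gamma_g$ is $k$-connective for \emph{all} finite diagrams $g$. The case $k = 0$ is Lemma \ref{lem:epi}.

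Assume the statement for $k$, fix $g$, and write $Z = Z(g)$. Every representable presheaf over $Z$ comes from a cone on $g$. By Lemma \ref{lem:two_cones} and the induction hypothesis for the diagrams $g_{a,b}$, the morphism $\mu_{\gamma_g}(A,B)$ is $k$-connective whenever $A$ and $B$ are representable. By (C2) and Lemma \ref{lem:representables}, it is $k$-connective for all $A, B \in \Pre(\C)_{/Z}$. Take $A = B = Z$. Then $A \times_Z B \simeq Z$, and
$$\mu_{\gamma_g}(Z,Z) \colon FZ \longrightarrow FZ \times_{X(g)} FZ$$
is the diagonal of $\gamma_g$. As $\gamma_g$ is an effective epimorphism, it is $(k+1)$-connective by (C1). This completes the induction.

If $\X$ is hypercomplete, then the morphisms $\gamma_g$ are $\infty$-connective exactly when they are equivalences, which is condition (2). So the last assertion follows from Theorem \ref{thm:descent}. \qed

\begin{remark}
For $K = \varnothing$, the argument shows that $\colim f$ is $\infty$-connective by examining its diagonal. When $f$ is constant at the terminal object of the $\infty$-topos of spaces, this proves that a cofiltered $\infty$-category is weakly contractible. The general case is the same argument, applied simultaneously to all the functors $\C_{/g} \to \X_{/fg}$.
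\end{remark}

\section{Passage to $n$-topoi} \label{sec:n}

Let $1 \leq n < \infty$. Every $n$-topos is equivalent to $\X_n$ for some $\infty$-topos $\X$ \cite[6.4.1.5]{HTT}. We may take $\X$ to be hypercomplete, since its hypercompletion is a hypercomplete $\infty$-topos with the same truncated objects \cite[6.5.2.9, 6.5.2.12]{HTT}.

\begin{theorem} \label{thm:n}
Let $1 \leq n < \infty$ and let $f \colon \C \to \Y$ be a functor from a small $n$-category to an $n$-topos. Then conditions (1), (2) and (3) of Theorem \ref{main} are equivalent.
\end{theorem}
\begin{proof}
Write $\Y = \X_n$ with $\X$ hypercomplete, and let $\tau \colon \X \to \Y$ be left adjoint to the inclusion. Let $F \colon \Pre(\C) \to \X$ and $\gamma_g$ be associated with the composite $\C \to \Y \subset \X$. For $Z \in \Pre(\C)_n$, the pointwise formula for left Kan extensions gives
\begin{equation} \label{eq:truncation} \tag{$*$}
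L(f)_n(Z) \simeq \colim_{c \in \C_{/Z}} f(c) \simeq \tau FZ,
\end{equation}
naturally in $Z$, where the colimit is formed in $\Y$.

(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3). Let $g$ be a finite diagram in $\C$. The objects $Z(g)$ and $X(g)$ are also the limits of $jg$ in $\Pre(\C)_n$ and of $fg$ in $\Y$. By (2) and \eqref{eq:truncation}, the morphisms $f(a) \to X(g)$ exhibit $X(g)$ as a colimit in $\Y$. If they all factor through a subobject of $X(g)$, then so does the identity of $X(g)$. This is condition (b) of Lemma \ref{lem:epi}, so $f$ is covering-flat.

(3) $\Rightarrow$ (1). Condition (c) of Lemma \ref{lem:epi} does not involve $n$, so $f$ is also covering-flat as a functor to $\X$. By Theorem \ref{thm:connective}, $F$ is left exact. Left exact functors preserve $(n-1)$-truncated objects \cite[5.5.6.16]{HTT}, so $F$ restricts to a left exact functor $\Pre(\C)_n \to \X_n$. By \eqref{eq:truncation}, this restriction is $L(f)_n$.
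\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{SAG}

\bibitem[CV]{CV} A. Carboni and E. M. Vitale, \emph{Regular and exact completions}, J. Pure Appl. Algebra \textbf{125} (1998), 79--116.

\bibitem[Di]{Di} R. Diaconescu, \emph{Change of base for toposes with generators}, J. Pure Appl. Algebra \textbf{6} (1975), 191--218.

\bibitem[Ka]{Ka} P. Karazeris, \emph{Notions of flatness relative to a Grothendieck topology}, Theory Appl. Categ. \textbf{12} (2004), 225--236.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[SAG]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem[MM]{MM} S. Mac Lane and I. Moerdijk, \emph{Sheaves in geometry and logic}, Universitext, Springer, 1992.

\bibitem[Ma]{Ma} Y. Maruyama, \emph{Higher duality theory: geometric HoTT and classifying $\infty$-toposes}, arXiv:2611.29830 (2026).

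\bibitem[RS]{RS} G. Raptis and D. Sch\"appi, \emph{Flat functors in higher topos theory}, arXiv:2208.13897 (2022).

\bibitem[Re]{Re} C. Rezk, \emph{Lectures on higher topos theory}, lecture notes, Leeds, 2019.

\bibitem[Sh]{Sh} M. Shulman, \emph{Exact completions and small sheaves}, Theory Appl. Categ. \textbf{27} (2012), 97--173.

\end{thebibliography}

\end{document}
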